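\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\nord}[1]{{:}\,#1\,{:}}

\begin{document}
\title[An elementary proof of the Carrell--Chapuy recurrence]
{An elementary proof of the Carrell--Chapuy recurrence for maps on
orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Carrell--Chapuy recurrence,
which counts rooted orientable maps by edges, faces and genus. The earlier
proofs import the KP equation from the theory of integrable hierarchies. We
obtain it directly from the deletion of the root edge, using the identity
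$(s+d)^3+(s-d)^3=2s^3+6sd^2$, one commutator, and the fact that $4$ has only
two partitions with no part equal to~$1$. No characters, Schur functions,
determinants, fermions or matrix integrals are needed. The Goulden--Jackson
recurrence for triangulations follows in the same way.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a \emph{map} we mean a finite connected graph, possibly with loops and
multiple edges, together with a cyclic order of the half-edges at each vertex.
Such an object describes a cellular embedding of the graph in a closed
oriented surface, so it has \emph{faces} and a \emph{genus}. The \emph{degree}
of a face is the length of its boundary walk. A \emph{corner} is the gap
between two consecutive half-edges at a vertex. A face of degree $k\geq1$ has
$k$ corners, and a map with $n\geq1$ edges has $2n$ corners.

A map is \emph{rooted} by choosing a corner. The face containing this corner is
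the \emph{root face}, and the edge that follows it along this face is the
\emph{root edge}. Rooted maps are counted up to isomorphism, and have no
nontrivial automorphism. An isolated vertex counts as a rooted map of genus
$0$, with one corner and one face of degree~$0$.

Let $Q_g^n(x)$ be the sum of $x^{\#\text{faces}}$ over the rooted maps with $n$
edges and genus~$g$. Thus $Q_g^0(x)=x\cdot\mathbf{1}_{\{g=0\}}$, and we put
$Q_g^n(x)=0$ when $n$ or $g$ is negative. The purpose of this note is to give
an elementary proof of the following result.

\begin{theorem}[Carrell and Chapuy~\cite{CC}]\label{thm:main}
For $n\geq1$ and $g\geq0$,
\begin{multline*}
\frac{n+1}{6}\,Q_g^n(x)=\frac{(1+x)(2n-1)}{3}\,Q_g^{n-1}(x)
+\frac{(2n-3)(2n-2)(2n-1)}{12}\,Q_{g-1}^{n-2}(x)\\
+\frac12\sum_{\substack{k+\ell=n\\k,\ell\geq1}}\;
\sum_{\substack{i+j=g\\i,j\geq0}}
(2k-1)(2\ell-1)\,Q_i^{k-1}(x)\,Q_j^{\ell-1}(x).
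\end{multline*}
\end{theorem}

Putting $x=1$ gives the recurrence by edges and genus. The coefficient of $x^f$
gives the recurrence by edges, faces and genus, whose case $f=1$ is due to
Harer and Zagier~\cite{HZ}. By Tutte's bijection~\cite{Tutte}, the same
polynomials count rooted bipartite quadrangulations with $n$ faces by their
white vertices.

It is convenient to treat all genera together. Let $F_n=F_n(v,x)$ be the sum
of $v^{\#\text{vertices}}x^{\#\text{faces}}$ over all rooted maps with $n$
edges, so that $F_0=vx$ and $F_{-1}=0$.

\begin{theorem}\label{thm:all}
For $n\geq1$,
\begin{multline*}
(2n+2)F_n=4(v+x)(2n-1)F_{n-1}+(2n-3)(2n-2)(2n-1)F_{n-2}\\
+6\sum_{\substack{k+\ell=n\\k,\ell\geq1}}(2k-1)(2\ell-1)F_{k-1}F_{\ell-1}.
\end{multline*}
\end{theorem}

By Euler's formula, the maps of genus $g$ make up the part of $F_n$ of total
degree $n+2-2g$. Taking the terms of this degree in Theorem~\ref{thm:all},
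putting $v=1$ and dividing by $12$ gives Theorem~\ref{thm:main}.

The difficulty of these theorems lies in one identity, the KP equation for the
generating function of maps (Proposition~\ref{prop:KP}). Both the original
proof~\cite{CC} and the shorter one of Kazarian and Zograf~\cite{KZ} deduce it
from general results on the KP hierarchy. Our contribution is a direct proof of
about a page, which ends with a dimension count: a certain polynomial with
three coefficients is shown to lie in a space of dimension two.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:all} and
quotes no outside result. The new argument is in Section~\ref{sec:KP}; the
routine steps before and after it follow~\cite{KZ}. In Section~\ref{sec:tri}
we apply the same equation to triangulations. Section~\ref{sec:disc} compares
the proof with earlier ones and gives the sources of its ingredients.

\section{Proof of the recurrence formula}\label{sec:proof}

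\subsection{Maps and the Tutte equation}\label{sec:tutte}

Let $z$, $v$ and $\bp=(p_1,p_2,\dots)$ be indeterminates, and define
\[
H=\sum_{n\geq1}\frac{z^n}{2n}\sum_{\mathfrak m}
v^{\#\text{vertices of }\mathfrak m}
\prod_{f\text{ face of }\mathfrak m}p_{\deg f}\ \in\ \QQ[v,\bp][[z]],
\]
where $\mathfrak m$ runs over the rooted maps with $n$ edges. We write
\[
E=2z\frac{\partial}{\partial z},\qquad
\partial_k=k\frac{\partial}{\partial p_k},\qquad
H_\lambda=\partial_{\lambda_1}\cdots\partial_{\lambda_r}H
\]
for any sequence $\lambda$ of positive integers, and we call $|\lambda|$ the sum
of its terms. Note the factor $k$ in $\partial_k$. The face degrees of a map
add up to twice its number of edges, so
\begin{equation}\label{eq:hom}
\sum_{j\geq1}p_jH_{\lambda,j}=(E-|\lambda|)H_\lambda .
\end{equation}

The operator $\partial_k$ marks a corner in a face of degree $k$ and erases the
weight of that face. Take the marked corner as the new root. The $2n$ positions
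of the old root cancel the factor $\frac1{2n}$, so $H_k$ counts rooted maps
whose root face has degree $k$ and is unweighted. Likewise $H_{i,j}$ counts
rooted maps with a root face of degree $i$ and a marked corner in another face
of degree $j$, both faces being unweighted. These descriptions extend to
degree~$0$ if we set $H_0=v$ and $H_{i,0}=H_{0,i}=0$ for $i\geq0$.

\begin{lemma}[Tutte equation, see~\cite{WL}]\label{lem:tutte}
For $k\geq1$,
\begin{equation}\label{eq:tutte}
H_k=z\sum_{j\geq1}p_jH_{j+k-2}
+z\sum_{\substack{i+j=k-2\\i,j\geq0}}\bigl(H_iH_j+H_{i,j}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Delete the root edge $e$ of a map counted by $H_k$, keeping all vertices.

If $e$ separates the root face from another face, of degree $j$, the two merge
into a root face of degree $j+k-2$. Conversely, once one end of $e$ is put back
in the root corner, there are $j+k-1$ positions for the other end in that face.
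They give a root face of degree $1,2,\dots,j+k-1$, so exactly one gives
degree~$k$. This accounts for the first sum.

Otherwise the boundary of the root face consists of $e$, a walk of length $i$,
the edge $e$ reversed, and a walk of length $j$, with $i+j=k-2$. The deletion
leaves two faces of degrees $i$ and $j$, each with a marked corner where $e$
was attached. They lie either in two different maps or in the same one, and
joining the two corners restores $e$. This accounts for the second sum.
\end{proof}

\subsection{From the Tutte equation to the KP equation}\label{sec:KP}

\begin{proposition}[KP equation]\label{prop:KP}
We have
\begin{equation}\label{eq:KP}
4H_{3,1}=3H_{2,2}+H_{1^4}+6(H_{1,1})^2 .
\end{equation}
\end{proposition}

We begin with a lemma on polynomials in a second family of variables
$\bq=(q_1,q_2,\dots)$, graded by $\deg q_k=k$. As usual, a product of
multiplications and partial derivatives placed between colons is to be
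reordered with the derivatives on the right. Define operators on $\QQ[\bq]$ by
\[
d_k=q_k,\quad d_0=0,\quad d_{-k}=\frac k2\,\frac{\partial}{\partial q_k}
\quad(k\geq1),
\qquad
L_m=\sum_{i+j=m}\nord{d_id_j}\quad(m\in\ZZ).
\]
Here, and in the other sums between colons below, the indices run over $\ZZ$,
and only finitely many terms act nontrivially on a given polynomial. The
operator $L_m$ raises the degree by $m$.

\begin{lemma}\label{lem:U}
Let $U$ be the linear span of the polynomials $L_{k_1}\cdots L_{k_r}1$ with
$r\geq0$ and $k_1,\dots,k_r\geq2$. Then $L_mU\subseteq U$ for all $m\in\ZZ$,
and every $f\in U$ satisfies
\begin{equation}\label{eq:linear}
[q_1q_3]f=2\,[q_2^2]f+2\,[q_1^4]f .
\end{equation}
\end{lemma}

\begin{proof}
From $[d_i,d_j]=\frac j2\mathbf{1}_{\{i+j=0\}}$ we get
$[L_m,d_j]=j\,d_{m+j}$. By the Jacobi identity,
\[
\bigl[[L_m,L_k],d_j\bigr]=\bigl(j(k+j)-j(m+j)\bigr)d_{m+k+j}
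=(k-m)[L_{m+k},d_j].
\]
An operator that commutes with every $q_j$ and every $\partial/\partial q_j$ is
a scalar. Hence there are constants $c_{m,k}$ such that
\begin{equation}\label{eq:vir}
L_mL_k=L_kL_m+(k-m)L_{m+k}+c_{m,k}.
\end{equation}

We show by induction on $r$ that $L_mL_{k_1}\cdots L_{k_r}1\in U$ for all $m$.
For $r=0$, we have $L_m1\in U$ if $m\geq2$, and $L_m1=0$ if $m\leq1$. For
$r\geq1$, apply~\eqref{eq:vir} with $k=k_1$ to $w=L_{k_2}\cdots L_{k_r}1\in U$.
The polynomials $L_mw$ and $L_{m+k}w$ lie in $U$ by induction, and
$L_kU\subseteq U$ since $k\geq2$. So $L_mL_kw\in U$.

Finally, the only ways to write $4$ as a sum of integers at least $2$ are $4$
and $2+2$. Since $L_2=q_1^2+\sum_{k\geq1}k\,q_{k+2}\,\partial/\partial q_k$, the
spanning polynomials of degree $4$ are
\[
L_41=q_2^2+2q_1q_3\qquad\text{and}\qquad L_2L_21=q_1^4+2q_1q_3 .
\]
Both satisfy~\eqref{eq:linear}, and those of other degrees satisfy it
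trivially.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:KP}]
Let $\tau=e^H$, and consider the operators $J_k=p_k$, $J_0=v$ and
$J_{-k}=\partial_k$ for $k\geq1$. For $i,j\geq0$ we have $J_{-i}\tau=H_i\tau$
and $J_{-i}J_{-j}\tau=(H_iH_j+H_{i,j})\tau$. Multiply~\eqref{eq:tutte} by
$p_k\tau$ and sum over $k$. By~\eqref{eq:hom} the result is $E\tau=zW\tau$,
where
\begin{equation}\label{eq:W}
W=\sum_{j,k\geq1}p_jp_kJ_{2-j-k}+\sum_{i,j\geq0}p_{i+j+2}J_{-i}J_{-j}
=\frac13\sum_{i+j+k=2}\nord{J_iJ_jJ_k}.
\end{equation}
The last equality holds because, among three integers with sum $2$, either
exactly two or exactly one is positive.

Now take two copies of $\tau$:
\[
G=\tau(\bp+\bq)\,\tau(\bp-\bq)=\sum_{n\geq0}G_nz^n .
\]
Put $s_k=p_k$, $s_0=v$ and $s_{-k}=\frac12\partial_k$ for $k\geq1$. On any
product $A(\bp+\bq)B(\bp-\bq)$ and for any $k\in\ZZ$, the chain rule shows that
$s_k+d_k$ acts as $J_k$ on $A$, and $s_k-d_k$ acts as $J_k$ on $B$. Therefore
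$EG=z(W^++W^-)G$, where $W^\pm$ is obtained from $W$ by replacing each $J_k$
with $s_k\pm d_k$. In the sum $W^++W^-$ the terms with an odd number of factors
$d$ cancel, as in $(s+d)^3+(s-d)^3=2s^3+6sd^2$, and we are left with
\begin{equation}\label{eq:double}
W^++W^-=\frac23\sum_{i+j+k=2}\nord{s_is_js_k}\;+\;2\sum_{m\in\ZZ}s_{2-m}L_m .
\end{equation}
This operator acts on the variables $\bq$ only through the $L_m$. By
Lemma~\ref{lem:U} it preserves the space $\QQ[v,\bp]\otimes U$. Since $G_0=1$
and $2nG_n=(W^++W^-)G_{n-1}$, every $G_n$ lies in this space. Hence $G$
satisfies~\eqref{eq:linear}.

On the other hand, Taylor's formula for $\log G=H(\bp+\bq)+H(\bp-\bq)$ gives
\[
G=\tau^2\exp\Bigl(H_{1,1}q_1^2+H_{2,1}q_1q_2+\tfrac23H_{3,1}q_1q_3
+\tfrac14H_{2,2}q_2^2+\tfrac1{12}H_{1^4}q_1^4+\cdots\Bigr),
\]
where the omitted terms have degree at least $5$ in $\bq$. After division by
$\tau^2$, Equation~\eqref{eq:linear} for $G$ reads
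$\frac23H_{3,1}=\frac12H_{2,2}+\frac16H_{1^4}+(H_{1,1})^2$, which
is~\eqref{eq:KP}.
\end{proof}

\subsection{Maps counted by vertices and faces}\label{sec:spec}

It remains to forget the face degrees. Let $h$ and $h_\lambda$ be the series
obtained from $H$ and $H_\lambda$ by setting every $p_k$ equal to $x$. Then
$Eh=\sum_{n\geq1}F_nz^n$, and~\eqref{eq:hom} becomes
\begin{equation}\label{eq:homx}
x\sum_{j\geq1}h_{\lambda,j}=(E-|\lambda|)h_\lambda .
\end{equation}

\begin{lemma}[cf.~\cite{KZ}]\label{lem:spec}
We have
\begin{equation}\label{eq:11}
h_{1,1}=vz+\sum_{n\geq1}(2n-1)F_{n-1}z^{n+1},
\end{equation}
and, for $n\geq1$,
\begin{align}
[z^{n+2}]\,h_{1^4}&=(2n-3)(2n-2)(2n-1)F_{n-2},\label{eq:1111}\\
[z^{n+2}]\,h_{2,2}&=(2n+2)F_n,\label{eq:22}\\
[z^{n+2}]\,h_{3,1}&=(2n+2)F_n+(2v-x)(2n-1)F_{n-1}.\label{eq:31}
\end{align}
\end{lemma}

\begin{proof}[Proof of \eqref{eq:11} and \eqref{eq:1111}]
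For $k=1$, the Tutte equation is
\begin{equation}\label{eq:T1}
H_1=z\Bigl(vp_1+\sum_{j\geq1}p_{j+1}H_j\Bigr).
\end{equation}
Apply $\partial_1^r$ for $r=0,1,2,3$, specialize, and use~\eqref{eq:homx}:
\begin{align*}
h_1&=z(vx+Eh), & h_{1,1}&=z\bigl(v+(E-1)h_1\bigr),\\
h_{1^3}&=z(E-2)h_{1,1}, & h_{1^4}&=z(E-3)h_{1^3}.
\end{align*}
Thus $h_1=\sum_{n\geq0}F_nz^{n+1}$, which gives~\eqref{eq:11}. As $E-2$
annihilates $vz$, we then find
$h_{1^4}=\sum_{m\geq0}(2m+1)(2m+2)(2m+3)F_mz^{m+4}$, which
is~\eqref{eq:1111}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:22}]
For $k=2$, the Tutte equation and~\eqref{eq:hom} give
\begin{equation}\label{eq:T2}
H_2=z(v^2+EH).
\end{equation}
Hence $h_2=v^2z+\sum_{n\geq1}F_nz^{n+1}$. Applying $\partial_2$
to~\eqref{eq:T2} gives $h_{2,2}=zEh_2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:31}]
For $k=3$, the Tutte equation is $H_3=z\bigl(2vH_1+\sum_{j\geq1}p_jH_{j+1}\bigr)$.
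Apply $\partial_1$, specialize, and use~\eqref{eq:homx}:
\[
h_{3,1}=z\Bigl(2vh_{1,1}+h_2+x\sum_{j\geq2}h_{1,j}\Bigr)
=z\Bigl((2v-x)h_{1,1}+h_2+(E-1)h_1\Bigr).
\]
For $n\geq1$, the coefficients of $z^{n+1}$ in $h_{1,1}$, $h_2$ and $(E-1)h_1$
are $(2n-1)F_{n-1}$, $F_n$ and $(2n+1)F_n$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Set every $p_k$ equal to $x$ in~\eqref{eq:KP} and take the coefficient of
$z^{n+2}$. By Lemma~\ref{lem:spec},
\begin{multline*}
4(2n+2)F_n+4(2v-x)(2n-1)F_{n-1}\\
=3(2n+2)F_n+(2n-3)(2n-2)(2n-1)F_{n-2}\\
+12v(2n-1)F_{n-1}
+6\sum_{\substack{k+\ell=n\\k,\ell\geq1}}(2k-1)(2\ell-1)F_{k-1}F_{\ell-1}.
\end{multline*}
Collecting the terms in $F_n$ and in $F_{n-1}$ gives the theorem.
\end{proof}

\section{Triangulations}\label{sec:tri}

Another specialization of Proposition~\ref{prop:KP} gives the recurrence of
Goulden and Jackson. For $n\geq1$, let $T_n$ be the sum of
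$v^{\#\text{vertices}}$ over the rooted maps with $2n$ faces, all of
degree~$3$. The maps of genus $g$ are counted by the coefficient of
$v^{n+2-2g}$. Put $T_0=v^2$, $f_{-1}=v/2$, and $f_n=(3n+2)T_n$ for $n\geq0$.

\begin{corollary}[{\cite[Theorem 5.4]{GJ}}]
For $n\geq1$,
\[
(n+1)T_n=4n(3n-2)f_{n-2}+4\sum_{\substack{i+j=n-2\\i,j\geq-1}}f_if_j .
\]
\end{corollary}

\begin{proof}
Let $t_\lambda$ be the value of $H_\lambda$ when $p_3=1$ and all other $p_k$
vanish. By~\eqref{eq:T2} we have $t_2=\sum_{n\geq0}T_nz^{3n+1}$, and
$t_{\lambda,2}=zEt_\lambda$ for nonempty $\lambda$. Equation~\eqref{eq:T1} and
its derivatives in $p_1$ then give
\[
t_1=zt_2,\qquad
t_{1,1}=vz+z^2Et_1=2\sum_{n\geq-1}f_nz^{3n+4},\qquad
t_{1^4}=(z^2E)^2\,t_{1,1},
\]
while~\eqref{eq:hom} gives $t_{3,1}=(E-1)t_1$. So the coefficient of $z^{3n+2}$
in~\eqref{eq:KP} is
\[
4(6n+3)T_n=3(6n+2)T_n+12n(6n-4)f_{n-2}+24\sum_{i+j=n-2}f_if_j .\qedhere
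\]
\end{proof}

\section{Discussion and comparison with earlier proofs}\label{sec:disc}

The proofs of Theorem~\ref{thm:main} known to us all specialize the KP
equation. They differ mainly in what it takes to establish that equation.

\medskip
\noindent{\bf Characters and Schur functions.}
Carrell and Chapuy~\cite{CC} work with bipartite quadrangulations, and quote
the KP equation for bipartite maps from Goulden and Jackson~\cite{GJ}; see
also~\cite{OS}. This route encodes maps by permutations and expands their
generating function in Schur functions, by the character theory of the
symmetric group. One then checks that the coefficients satisfy the Pl\"ucker
relations, and converts these into differential equations.

\medskip
\noindent{\bf Tutte equations and the Grassmannian.}
The closest earlier proof is that of Kazarian and
Zograf~\cite[Section 2.2]{KZ}. Up to notation, Lemma~\ref{lem:tutte}, the
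equation $E\tau=zW\tau$ and Lemma~\ref{lem:spec} all appear there, and we claim
no novelty for them. The equation $E\tau=zW\tau$ was also found by Morozov and
Shakirov~\cite{MS}. To pass from it to~\eqref{eq:KP}, Kazarian and Zograf quote
the facts that $W$ belongs to the Lie algebra $\widehat{\mathfrak{gl}(\infty)}$,
and that this algebra acts on the Sato Grassmannian of KP tau functions. These
facts rest on the infinite wedge space and the boson--fermion
correspondence~\cite{MJD,KR}. Equation~\eqref{eq:double} and Lemma~\ref{lem:U}
replace all of this. In exchange we prove only the first equation of the
hierarchy, which is enough here but not, for instance, for Bonzom's recurrences
for bounded face degrees~\cite{Bonzom}.

\medskip
\noindent{\bf Matrix integrals.}
Proposition~\ref{prop:KP} has long been known in mathematical physics. There
one takes $v$ to be a positive integer, identifies $\tau$ with a Hermitian
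matrix integral by Wick's formula, reduces the integral to the eigenvalues, and
applies the theory of orthogonal polynomials; see for example~\cite{Kostov}.
None of these steps has a counterpart in our proof.

\medskip
\noindent{\bf The Virasoro algebra.}
The tools of Section~\ref{sec:KP} are borrowed from other contexts. The product
$\tau(\bp+\bq)\tau(\bp-\bq)$ is Hirota's~\cite{Hirota}.
Equation~\eqref{eq:vir} and its proof are those of the oscillator
representation of the Virasoro algebra~\cite[Lecture 2]{KR}, and $U$ is the
submodule generated by~$1$. Wakimoto and Yamada~\cite{WY} decomposed these
representations and related them to the Hirota equations; in their language,
\eqref{eq:linear} expresses orthogonality to the singular vector of degree~$4$.
The splitting of two copies of the operators $J_k$ into a sum and a difference,
with the difference entering only through the $L_m$, is familiar from the
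theory of $W$-algebras~\cite{FKRW}. What we have not seen elsewhere is the use
of this splitting to prove the KP equation by induction on the number of edges.
Note that our $L_m$ act on the auxiliary variables $\bq$. They are not the
operators of the ``Virasoro constraints'', which is another name
for~\eqref{eq:tutte}.

\medskip
\noindent{\bf Bijective methods.}
Theorem~\ref{thm:main} has bijective proofs for maps with one face, by Chapuy,
F\'eray and Fusy~\cite{CFF}, and for planar maps, by Louf~\cite{Louf}. To our
knowledge the general case is open, and the present proof does not settle it,
since it relies on the cancellations in~\eqref{eq:double}. It does show that
the only property of maps needed, apart from counting corners and Euler's
formula, is the deletion of the root edge.

\end{document}
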